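\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bF}{\overline{\F}}
\newcommand{\e}{\varepsilon}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\title[Artin representations for Siegel cusp forms of weight $(2,1)$]
{A short conditional construction of Artin representations\\ attached to Siegel cusp forms of weight $(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

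\begin{abstract}
Let $F$ be a real analytic Siegel cusp eigenform of weight $(2,1)$ on which the basic invariant differential operators act by $-\frac5{12}$ and $0$. Under four assumptions, Kim and Yamauchi attached to $F$ a symplectically odd Artin representation $\rho_F:G_\Q\lra GSp_4(\C)$. We give a short proof of their theorem which needs no classification or structure theory of finite linear groups. A counting argument shows that almost all the mod $\ell$ representations of $F$ factor through one finite group, and Hilbert's Nullstellensatz then produces $\rho_F$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An automorphic representation whose archimedean parameter has finite image is expected to come from an Artin representation, by which we mean a continuous complex representation of $G_\Q={\rm Gal}(\overline\Q/\Q)$. Deligne and Serre \cite{DS} proved this for elliptic cusp forms of weight one. In \cite{KY1}, Kim and Yamauchi obtained a conditional analogue for $GSp_4$.

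The purpose of this paper is to give a short proof of their theorem. To state it, let $\mathcal S=S_{(2,1)}(\Gamma(N),-\frac5{12},0)$ be the space of real analytic Siegel cusp forms of degree 2, weight $(2,1)$ and level $N$ on which the invariant differential operators $\Delta_1,\Delta_2$ of \cite{KY1} act by $-\frac5{12}$ and $0$. Let $F\in\mathcal S$ be a Hecke eigenform with central character $\e$, and let $\pi_F$ be its cuspidal representation of $GSp_4(\A)$. For $p\nmid N$, write $a_{1,p},a_{2,p}$ for the eigenvalues of the Hecke operators $T_{1,p},T_{2,p}$, and put
\begin{equation}\label{hecke}
H_p(T)=1-a_{1,p}T+\{pa_{2,p}+(1+p^{-2})\e(p^{-1})\}T^2-a_{1,p}\e(p^{-1})T^3+\e(p^{-1})^2T^4.
\end{equation}
The assumptions of \cite{KY1} are the following. We state each one precisely where it is first used.
\begin{enumerate}
\item[(TR)] The eigenforms in $\mathcal S$ transfer to $GL_4$ (Section \ref{transfer}).
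\item[(Gal)] There are mod $\ell$ Galois representations attached to $F$ (Section \ref{kernels}).
\item[(Rat)] The Hecke module generated by $F$ is rational (Section \ref{rat}).
\item[(Int)] For all but finitely many $p$, the coefficients of $H_p(T)$ are algebraic integers.
\end{enumerate}

\begin{theorem}[Main Theorem; {\cite[Theorem 1.1]{KY1}}]\label{main}
Suppose that (TR), (Gal), (Rat) and (Int) hold. Then there is an Artin representation $\rho_F:G_\Q\lra GSp_4(\C)$ which, at every $p\nmid N$, is unramified and satisfies
$$\det(I_4-\rho_F(\Frob_p)T)=H_p(T).$$
It is symplectically odd: the image of a complex conjugation $c$ is conjugate in $GSp_4(\C)$ to $\diag(1,-1,-1,1)$. As a four-dimensional representation, $\rho_F$ is unique up to isomorphism, and it is irreducible exactly when $\pi_F$ is not endoscopic.
\end{theorem}

The proof in \cite{KY1} follows the plan of \cite{DS}, which has three steps:
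\begin{enumerate}
\item by the Rankin-Selberg method, only finitely many polynomials $H_p(T)$ occur outside a set of primes of small density;
\item hence the images of the mod $\ell$ representations have bounded order;
\item for large $\ell$ these representations lift to characteristic zero, and the lifts at two primes are compared.
\end{enumerate}
The main difficulty is (2). In \cite{KY1} it is settled by going through the list of semisimple subgroups of $GSp_4$ over a finite field. The sequel \cite{KY2}, which is the closest earlier work that we know, gives a uniform argument for $GL_n$. It rests on the structure theorem of Larsen and Pink \cite{LP} and on results of Guralnick and Steinberg on groups of Lie type.

For (1), we keep the argument of \cite{DS}, but we need it only for the traces $a_{1,p}$. So the exterior square lift used in \cite{KY1} plays no role. We also do without the theory of CAP representations, since (Int) already excludes them (Lemma \ref{unit}).

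In place of (2), we compare two mod $\ell$ representations with each other. Step (1) gives a finite set $Y$ which contains $a_{1,p}$ outside a set of primes of upper density less than $\frac1{32}$. Fix a place $\lambda_0$ of the Hecke field modulo which the elements of $Y$ stay distinct. On most of the Galois group, the trace modulo $\lambda_0$ then determines the trace modulo any other place $\lambda$. A count of $32$ translates shows that the representation modulo $\lambda$ factors through the one modulo $\lambda_0$ (Proposition \ref{key}). This is the new step.

In place of (3), we observe that a representation of a fixed finite group is a solution of polynomial equations in finitely many unknowns, and we apply the Nullstellensatz. This gives the symplectic structure, the oddness, the ramification and the Frobenius polynomials all at once. The irreducibility criterion follows from the orthogonality of characters, without the modularity of odd two-dimensional Artin representations used in \cite{KY1}. This is done in Section \ref{proof}.

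The devices in Proposition \ref{key} have well-known sources. Testing a matrix by its traces against a basis made of group elements goes back to Burnside \cite{B}. The count of translates is a form of the uncertainty principle on a finite group (see \cite{Me}, and \cite{CFL} for arbitrary fields). The threshold $\frac1{32}=\frac1{2\cdot4^2}$ is the one in the refined multiplicity one theorem for Artin representations (see \cite[Proposition 1]{Ma}). The use of the Nullstellensatz to change the characteristic is also classical, and the use of the mean square of the traces to detect irreducibility is in \cite{DS}.

\section{Preliminaries on Hecke eigenforms of weight $(2,1)$}

\subsection{Notation}
We take $GSp_4=\{g\in GL_4\ |\ {}^tgJg=\nu(g)J,\ \nu(g)\in GL_1\}$ with $J=\left(\begin{smallmatrix}0&I_2\\-I_2&0\end{smallmatrix}\right)$. The space $\mathcal S$ and its Hecke operators are defined in \cite[Section 3]{KY1}. Let $\TT_\Q\subset{\rm End}_\C(\mathcal S)$ be the $\Q$-algebra generated by $T_{1,p},T_{2,p}$ and the diamond operators $\widetilde S_{p,1},\widetilde S_{p,p}$ for $p\nmid N$. A Hecke eigenform $F$ is an eigenvector of $\TT_\Q$, and we write $\theta_F:\TT_\Q\lra\C$ for its eigencharacter. Thus $\theta_F(T_{i,p})=a_{i,p}$, and $\theta_F(\widetilde S_{p,p})=\e(p^{-1})$ is a root of unity. These numbers generate the Hecke field $E\subset\C$ of $F$.

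In weight $(2,1)$ the classical and the unitary normalizations agree, so $H_p(p^{-s})^{-1}$ is the spinor $L$-factor of $\pi_F$ at $p\nmid N$. We write
$$H_p(T)=\prod_{i=1}^4(1-\beta_{i,p}T).$$

\subsection{Rationality and Galois conjugates}\label{rat}
The assumption (Rat) of \cite[Section 3.4]{KY1} refers to an orthonormal basis $\{F_i\}$ of $\mathcal S$ made of eigenforms, and to the linear map
$$\psi:\mathcal S\lra{\rm Hom}_\Q(\TT_\Q,\C),\qquad \sum_i x_iF_i\longmapsto\sum_i x_i\theta_{F_i}.$$
For the eigenform $F$ it reads:
\begin{enumerate}
\item[(Rat)] $F$ is a $\C$-linear combination of forms $f\in\mathcal S$ for which $\psi(f)$ takes values in $\Q$.
\end{enumerate}
It is understood that the basis is chosen with $\psi(F)\ne0$, for instance so as to contain a multiple of $F$, since otherwise the condition is empty.

\begin{lemma}\label{conj}
Assume (Rat). Then $E$ is a number field, and for each embedding $\sigma:E\hookrightarrow\C$ there is an eigenform ${}^\sigma F\in\mathcal S$ whose Hecke polynomials are the $\sigma(H_p(T))$.
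\end{lemma}
\begin{proof}
Only those $F_i$ with $\theta_{F_i}=\theta_F$ occur in $F$, so $\psi(F)$ is a non-zero multiple of $\theta_F$. Hence $\theta_F$ is a finite sum $\sum_jz_j\psi(f_j)$ with $z_j\in\C$ and each $\psi(f_j)$ rational-valued. The domain $\theta_F(\TT_\Q)$ lies in $\sum_j\Q z_j$, so it is a number field, and it contains $E$.

Extend $\sigma$ to an automorphism of $\C$. Then the character $\sigma\circ\theta_F=\sum_j\sigma(z_j)\psi(f_j)$ is a linear combination of the characters $\theta_{F_i}$. Distinct characters are linearly independent, so $\sigma\circ\theta_F=\theta_{F_i}$ for some $i$. Take ${}^\sigma F=F_i$.
\end{proof}

\section{Transfer to $GL_4$ and the Rankin-Selberg method}

\subsection{The transfer}\label{transfer}
The assumption (TR) is Arthur's description \cite{Ar} of the transfer from $GSp_4$ to $GL_4$, recalled in \cite[Section 5]{KY1}. As in \cite{KY1}, it is applied to $F$ and to its conjugates. We use only the following part of it.
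\begin{enumerate}
\item[(TR)] For each eigenform $F\in\mathcal S$ there is an isobaric automorphic representation $\Pi$ of $GL_4(\A)$ with Satake parameters $\beta_{1,p},\dots,\beta_{4,p}$ at almost all $p$, and one of the following holds:
\begin{enumerate}
\item[(a)] $\Pi$ is unitary and cuspidal;
\item[(b)] $\Pi=\pi_1\boxplus\pi_2$, where $\pi_1\not\simeq\pi_2$ are unitary cuspidal representations of $GL_2(\A)$;
\item[(c)] $\Pi$ has two cuspidal summands of the form $\tau|\det|^{\frac12}$ and $\tau|\det|^{-\frac12}$.
\end{enumerate}
\end{enumerate}
One calls $\pi_F$ endoscopic in case (b). Case (c) collects the last four of Arthur's six families.

\begin{lemma}\label{unit}
Assume (Int). Then the $\beta_{i,p}$ are algebraic units for almost all $p$. In particular, case (c) does not occur.
\end{lemma}
\begin{proof}
For almost all $p$ the monic polynomial $T^4H_p(T^{-1})$ has integral coefficients, so its roots $\beta_{i,p}$ are algebraic integers. Their product $\e(p^{-1})^2$ is a root of unity, so they are units. In case (c), two of them would have ratio $p$, which is not a unit.
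\end{proof}

\subsection{Rankin-Selberg $L$-functions}
We use the following theorem of Jacquet, Shalika and Shahidi \cite{JS,Sh}. Let $\pi,\pi'$ be unitary cuspidal representations of $GL_n(\A)$ and $GL_{n'}(\A)$, and let $S$ be a finite set of places containing $\infty$ and the ramified primes. Then the Euler product $L^S(s,\pi\times\tilde\pi')$ converges absolutely for ${\rm Re}(s)>1$. At $s=1$ it has a simple pole if $\pi\simeq\pi'$, and a finite non-zero limit otherwise.

Assume (TR) and (Int). By Lemma \ref{unit}, we are in case (a) or (b), and we put $r=1$ or $r=2$ accordingly. By unitarity, the Satake parameters of $\tilde\Pi$ are the complex conjugates of those of $\Pi$. So for $S$ large enough, as $s\to1^+$,
\begin{equation}\label{RS}
\sum_{p\notin S}\sum_{m\ge1}\frac{|\beta_{1,p}^m+\cdots+\beta_{4,p}^m|^2}{mp^{ms}}=\log L^S(s,\Pi\times\tilde\Pi)=r\log\frac1{s-1}+O(1).
\end{equation}
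The upper density of a set $X$ of primes is $\limsup_{s\to1^+}\big(\sum_{p\in X}p^{-s}\big)/\log\frac1{s-1}$.

\begin{prop}\label{density}
Assume (TR), (Rat) and (Int). Then there is a finite subset $Y$ of the ring of integers $\mathcal O_E$ such that $X=\{p\nmid N\ |\ a_{1,p}\notin Y\}$ has upper density less than $\frac1{32}$.
\end{prop}
\begin{proof}
Let $\sigma$ run over the $d=[E:\Q]$ embeddings of $E$ into $\C$, and put
$$Y=\Big\{a\in\mathcal O_E\ \Big|\ \sum_\sigma|\sigma(a)|^2\le66d\Big\}.$$
This is a bounded subset of a lattice, so it is finite. Each form ${}^\sigma F$ of Lemma \ref{conj} satisfies (Int), so (\ref{RS}) applies to it with $r\le2$. We keep only the terms with $m=1$. Since $a_{1,p}\in\mathcal O_E$ for almost all $p$, we get
$$66d\sum_{p\in X}p^{-s}\le\sum_\sigma\sum_{p\nmid N}\frac{|\sigma(a_{1,p})|^2}{p^s}+O(1)\le2d\log\frac1{s-1}+O(1).$$
Hence $X$ has upper density at most $\frac1{33}$.
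\end{proof}

\section{Kernels of the mod $\ell$ Galois representations}\label{kernels}

From now on we make all four assumptions. For a finite place $\lambda$ of $E$, we write $\F_\lambda$ for the residue field and $\ell$ for its characteristic. Let $\Lambda$ be the set of $\lambda$ such that $\ell\nmid6N$ and every $H_p(T)$, $p\nmid N$, is $\lambda$-integral. By (Int), $\Lambda$ contains all but finitely many places. We need (Gal), which is \cite[Conjecture 7.1]{KY1}, only at these places:
\begin{enumerate}
\item[(Gal)] For each $\lambda\in\Lambda$ there is a continuous semisimple representation $\rho_\lambda:G_\Q\lra GSp_4(\bF_\lambda)$ which, at every $p\nmid\ell N$, is unramified and satisfies
$$\det(I_4-\rho_\lambda(\Frob_p)T)\equiv H_p(T)\bmod\lambda.$$
Moreover, $\rho_\lambda(c)$ is conjugate in $GSp_4(\bF_\lambda)$ to $\diag(1,-1,-1,1)$.
\end{enumerate}
By continuity, each $\rho_\lambda$ has open kernel. We first recall a standard fact about the trace form.

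\begin{lemma}\label{trace}
Let $\lambda\in\Lambda$, and let $A\subset M_4(\bF_\lambda)$ be the linear span of $\rho_\lambda(G_\Q)$. If $x\in A$ and $\tr(xy)=0$ for all $y\in A$, then $x=0$.
\end{lemma}
\begin{proof}
The algebra $A$ has a faithful semisimple module, so it is semisimple. Hence the right ideal $xA$ is generated by an idempotent $e$. By hypothesis $\tr e=0$, so $\ell$ divides the rank of $e$. Since $\ell>4$, we get $e=0$, and so $x=0$.
\end{proof}

Let $Y$ and $X$ be as in Proposition \ref{density}. As $Y$ is finite, we can fix $\lambda_0\in\Lambda$ such that the elements of $Y$ are pairwise incongruent modulo $\lambda_0$. Let $\ell_0$ be its residue characteristic.

\begin{prop}\label{key}
For every $\lambda\in\Lambda$, we have $\Ker\rho_{\lambda_0}\subset\Ker\rho_\lambda$.
\end{prop}
\begin{proof}
We work in the finite group $G'=G_\Q/(\Ker\rho_{\lambda_0}\cap\Ker\rho_\lambda)$. Call $g\in G'$ \emph{good} if it is conjugate to $\Frob_p$ for some $p\nmid N\ell_0\ell$ with $a_{1,p}\in Y$, and let $B$ be the set of the remaining elements. Then $B$ is a union of conjugacy classes, and every $p\nmid N\ell_0\ell$ with $\Frob_p\in B$ lies in $X$. So the Chebotarev density theorem gives $32|B|<|G'|$.

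The two traces of a good element are the reductions of one element of $Y$ modulo $\lambda_0$ and modulo $\lambda$. By the choice of $\lambda_0$, it follows that for good $g,g'$,
\begin{equation}\label{implies}
\tr\rho_{\lambda_0}(g)=\tr\rho_{\lambda_0}(g')\quad\Longrightarrow\quad\tr\rho_\lambda(g)=\tr\rho_\lambda(g').
\end{equation}

Let $u\in G'$ satisfy $\rho_{\lambda_0}(u)=I_4$. The algebra $A$ of Lemma \ref{trace} has dimension at most $16$, so it is spanned by $\rho_\lambda(g_1),\dots,\rho_\lambda(g_{16})$ for some $g_i\in G'$, not necessarily distinct. The $32$ sets $Bg_i^{-1}$ and $u^{-1}Bg_i^{-1}$ do not cover $G'$. Choose $h$ outside their union. Then for each $i$, the elements $hg_i$ and $uhg_i$ are good, and they have the same image under $\rho_{\lambda_0}$. By (\ref{implies}),
$$\tr\big((\rho_\lambda(u)-I_4)\,\rho_\lambda(hg_i)\big)=0\qquad(1\le i\le16).$$
The matrices $\rho_\lambda(hg_i)$ span $\rho_\lambda(h)A=A$. Hence $\rho_\lambda(u)=I_4$ by Lemma \ref{trace}.
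\end{proof}

\section{Proof of the Main Theorem}\label{proof}

By Proposition \ref{key}, all the $\rho_\lambda$ with $\lambda\in\Lambda$ are representations of the finite Galois group $G=G_\Q/\Ker\rho_{\lambda_0}$. For each $p\nmid N$, choose a place of $\overline\Q$ above $p$. Let $\mathcal I_p\subset G$ be the image of its inertia group, and $\Frob_p\in G$ the image of a Frobenius element.

Take as unknowns the entries of $4\times4$ matrices $P$ and $M_g$ $(g\in G)$, together with scalars $\nu_g$ $(g\in G)$. Let $R$ be the polynomial ring over $E$ in these finitely many unknowns, and let $\mathfrak a\subset R$ be the ideal defined by the following equations:
\begin{enumerate}
\item[(i)] $M_1=I_4$, $M_{gh}=M_gM_h$ and ${}^tM_gJM_g=\nu_gJ$ for all $g,h\in G$;
\item[(ii)] ${}^tPJP=J$ and $M_cP=P\,\diag(1,-1,-1,1)$;
\item[(iii)$_p$] $M_g=I_4$ for all $g\in\mathcal I_p$, and $\det(I_4-M_{\Frob_p}T)=H_p(T)$ coefficient by coefficient.
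\end{enumerate}
Here (iii)$_p$ is imposed for every $p\nmid N$.

For $\lambda\in\Lambda$, these equations have $\lambda$-integral coefficients. By (Gal), their reductions, with the possible exception of (iii)$_\ell$, have a common solution over $\bF_\lambda$ with $M_g=\rho_\lambda(g)$. For (ii), note that the conjugating matrix can be scaled to have similitude $1$, because $\bF_\lambda$ is algebraically closed.

We claim that $\mathfrak a\ne R$. Otherwise there is a finite relation $1=\sum_jq_j\Phi_j$, where $q_j\in R$ and each $\Phi_j=0$ is one of our equations. Choose $\lambda\in\Lambda$ such that all the $q_j$ are $\lambda$-integral and no $\Phi_j$ was taken from (iii)$_\ell$. This excludes only finitely many places. Reducing the relation modulo $\lambda$ and evaluating at the solution above, we get $1=0$ in $\bF_\lambda$. This proves the claim.

By Hilbert's Nullstellensatz, $\mathfrak a$ has a zero with coordinates in $\overline\Q\subset\C$. By (i), the map $g\mapsto M_g$ is then a homomorphism $G\lra GSp_4(\C)$, and we obtain an Artin representation
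$$\rho_F:G_\Q\lra G\lra GSp_4(\C).$$
It is symplectically odd by (ii). By (iii)$_p$, it is unramified at every $p\nmid N$ and satisfies $\det(I_4-\rho_F(\Frob_p)T)=H_p(T)$. By the Chebotarev density theorem, these identities determine the character of $\rho_F$, and hence its isomorphism class.

We turn to irreducibility. The $\beta_{i,p}$ are now known to be roots of unity, so the terms with $m\ge2$ in (\ref{RS}) contribute $O(1)$. Applying the Chebotarev density theorem once more, we find
$$\frac1{|G|}\sum_{g\in G}|\tr\rho_F(g)|^2=\lim_{s\to1^+}\frac1{\log\frac1{s-1}}\sum_{p\nmid N}\frac{|a_{1,p}|^2}{p^s}=r.$$
By the orthogonality of characters, $\rho_F$ is irreducible if and only if $r=1$, that is, if and only if $\pi_F$ is not endoscopic. The proof of Theorem \ref{main} is complete. \qed

\medskip
The two remarks below are not needed for the theorem.

\begin{remark}
The construction works for $GL_n$. One takes $\ell>n$, replaces $32$ by $2n^2$, enlarges $Y$ accordingly, and omits (ii) and the equations involving $J$. For $n=2$ this takes the place of \cite[Proposition 7.2]{DS} and of the lifting argument that follows it. For general $n$ it produces the Artin representation of \cite[Theorem 1.1]{KY2}, with the Rankin-Selberg bound assumed only for the traces instead of all the coefficients of the Hecke polynomials. The fixed denominator $D$ allowed there does no harm, since one may take $Y\subset D^{-1}\mathcal O_E$.
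\end{remark}

\begin{remark}
Kim and Yamauchi point out in \cite{KY2} that (TR) can be avoided. In our argument this can be seen as follows. Cai, Friedberg and Kaplan \cite{CFK} proved unconditionally that every cuspidal representation of $GSp_4\simeq GSpin_5$ has a weak transfer to $GL_4$. So there is an isobaric sum $\Pi=\pi_1\boxplus\cdots\boxplus\pi_k$ of cuspidal, a priori non-unitary, representations with Satake parameters $\beta_{i,p}$ at almost all $p$.

The central character of $\pi_j$ is $\chi|\cdot|^z$ with $\chi$ of finite order and $z\in\C$. Its value at almost every $p$ is a product of some of the $\beta_{i,p}$, so $p^z$ is an algebraic unit by Lemma \ref{unit}. By the six exponentials theorem \cite[Chapter II]{La}, if $p^z$ is algebraic for three primes $p$, then $z\in\Q$. As $p^z$ is a unit, $z=0$. Hence every $\pi_j$ is unitary, and (\ref{RS}) holds with $r=\#\{(i,j)\ |\ \pi_i\simeq\pi_j\}\le16$. The same applies to each ${}^\sigma F$.

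After replacing $66$ by $33\cdot16$ in Proposition \ref{density}, the rest of the proof is unchanged. Thus (Gal), (Rat) and (Int) alone give $\rho_F$, and it is irreducible if and only if $\Pi$ is cuspidal.
\end{remark}

\end{document}
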